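# Singularly perturbed Markov chains: the exact rate of strong approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a time-inhomogeneous Markov chain with generator $A(t)/\varepsilon+B(t)$ on a finite or countable state space. Yin and Zhang approximated its centered and scaled functional occupation measures by a diffusion, with error $o(\varepsilon^\delta)$ for every $\delta<1/4$. We show that the exact order of the error is $\sqrt\varepsilon\log(1/\varepsilon)$. The upper bound is an exponential inequality of Komlós–Major–Tusnády type, and it allows the limit variance to vanish on an arbitrary set of times. The lower bound holds for every coupling, whenever the limit is not identically zero. We obtain the same rate for vector-valued functionals, under a condition on the covariance. For chains with several ergodic classes, whose limit is a switching diffusion, we obtain it in mean. A queueing model illustrates the results.

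## 1. Introduction

In many queueing, manufacturing and reliability models, the state changes much faster than the rates that govern it. Such a system is described by a Markov chain $\alpha_\varepsilon(t)$, $0\le t\le T$, with generator

$$G_\varepsilon(t)=\frac{A(t)}{\varepsilon}+B(t),\tag{1.1}$$

where $\varepsilon>0$ is small. To first order, occupation times are given by the quasi-stationary distribution $\nu(t)$ of $A(t)$. The fluctuations are measured by

$$\xi_\varepsilon(t)=\frac1{\sqrt\varepsilon}\int_0^t\big(f(\alpha_\varepsilon(s))-\nu(s)f\big)\,ds,\tag{1.2}$$

which converges weakly to a Gaussian diffusion $\xi$. To use $\xi$ in place of $\xi_\varepsilon$, one needs to know how small

$$\Delta_\varepsilon=\sup_{0\le t\le T}|\xi_\varepsilon(t)-\xi(t)|$$

can be made by constructing both processes on one probability space.

The main theorem of Yin and Zhang [19, Theorem 3.1] gives $\Delta_\varepsilon=o(\varepsilon^\delta)$ almost surely, for real $f$ and every $\delta<1/4$. Their method is Skorohod embedding. They close with two problems: vector-valued functionals, and fast generators with several ergodic classes. For the latter, the weak limit was identified in [20].

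To compare with other strong invariance principles, note that an error $r_n$ for sums of $n$ terms corresponds to an error $\sqrt\varepsilon\,r_{1/\varepsilon}$ here. For independent summands with exponential moments, the optimal rate $\log n$ is due to Komlós, Major and Tusnády [14]. It was extended by Sakhanenko [18], Zaitsev [21], and Götze and Zaitsev [9].

Merlevède and Rio [15] reached the rate $\log n$ for bounded real functionals of stationary geometrically ergodic chains. Bashtova and Shashkin [2] reached it for multivariate regenerative processes. These are the results closest to ours. Both rely on identically distributed regeneration cycles, which (1.1) does not have. For wider classes of stationary sequences, Berkes, Liu and Wu [3] obtained $n^{1/p}$, and Cuny, Dedecker and Merlevède [6] obtained powers of $\log n$.

Without stationarity, the rates known to us are polynomial. Hafouta [11] treats mixing sequences, including inhomogeneous chains, with an error of the order of the variance to the power $1/4+\delta$. Under conditions on functional dependence measures, Karmakar and Wu [13], Bonnerjee, Karmakar and Wu [4], and Ge and Liu [8] obtain $n^{1/p}$, in some cases with a logarithmic factor. This corresponds to $\varepsilon^{1/2-1/p}$.

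We prove that the exact rate for (1.1) is $\sqrt\varepsilon\log(1/\varepsilon)$, and we treat both problems raised in [19]. The main step couples the additive functional with a sum of *independent smooth* vectors, at a logarithmic cost and without regeneration. A single auxiliary vector is passed from one block of time to the next. It smooths the block sums and absorbs their dependence. Because it is reused, its contributions telescope. The theorem of Götze and Zaitsev then applies to the independent sum.

Section 2 contains the assumptions and preliminary estimates. Section 3 states and proves the main results. Section 4 treats several ergodic classes, and Section 5 treats a queue. Section 6 describes what remains open.

## 2. Formulation and preliminaries

The state space $\mathcal M$ is finite or countable. For a matrix indexed by $\mathcal M$, let $\|Q\|=\sup_i\sum_j|q^{ij}|$. The symbol $\mathbb 1$ denotes a column of ones, and a prime denotes transposition. We write $\|\cdot\|_1$ for the total variation norm, and identify a density with its measure.

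On $\mathbb C^d$, $|\cdot|$ is the Euclidean norm and $z\cdot y=\sum_a z^ay^a$. For $d\times d$ matrices, $|\cdot|$ is the operator norm. The positive constants $c,K$ may change from line to line and never depend on $\varepsilon$. Two couplings with a common marginal can be combined by means of regular conditional distributions. We call this *gluing*.

The initial law of $\alpha_\varepsilon$ is arbitrary and does not depend on $\varepsilon$. We use the following conditions.

**(A1)** $A(t)$ and $B(t)$ are generators with measurable entries, $\|A(t)\|+\|B(t)\|\le K$, and $\|A(t)-A(s)\|\le K|t-s|$.

**(A2)** There are probability row vectors $\nu(t)$ and a constant $\kappa>0$ such that
$$\|e^{uA(t)}-\mathbb 1\nu(t)\|\le Ke^{-\kappa u},\qquad u\ge0,\quad 0\le t\le T.$$

Let $f:\mathcal M\to\mathbb R^d$ be bounded, and define $\xi_\varepsilon$ by (1.2). Put

$$D(t)=\int_0^\infty\big(e^{uA(t)}-\mathbb 1\nu(t)\big)\,du,\qquad g(t,\cdot)=D(t)f,$$

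$$\Gamma(t,i)=\sum_j a^{ij}(t)\big(g(t,j)-g(t,i)\big)\big(g(t,j)-g(t,i)\big)',\qquad \Sigma(t)=\sum_i\nu^i(t)\Gamma(t,i).$$

The limit process is

$$\xi(t)=\int_0^t\Sigma(s)^{1/2}\,dW(s),$$

where $W$ is a standard Brownian motion in $\mathbb R^d$. Our last condition holds automatically when $d=1$.

**(A3)** There is $\kappa_1>0$ such that $\Sigma(t)\ge\kappa_1(\operatorname{tr}\Sigma(t))I$ for all $t$.

**Remark 2.1.** (i) Suppose that $\mathcal M$ is finite, (A1) holds, and each $A(t)$ is weakly irreducible, that is, has a unique stationary distribution. Then (A2) holds. Indeed, the Dobrushin coefficient of $e^{uA(t)}$ is continuous in $t$ and decreases to zero in $u$. The convergence is uniform by Dini's theorem, and exponential by submultiplicativity.

(ii) For countable $\mathcal M$, we read the matrix bounds and the smoothness assumptions of [19] in the norm $\|\cdot\|$. That paper displays (A2) only at $t=0$. However, its argument uses the bound on $\Psi_0(t,u)=e^{uA(t)}-\mathbb 1\nu(t)$ in its Proposition 2.4(i), which is (A2) for all $t$. It also assumes $A\in C^2$, $B\in C^1$ and $f\in\ell_1$, which we do not need.

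(iii) Since $Ag=-(f-\nu f)$, $\nu A=0$ and $\nu g=0$, we have $\Sigma=\nu(fg'+gf')$. For $d=1$, this is the variance $\sigma^2$ of [19, (2.10)].

Let $P_\varepsilon(s,t)$ be the transition matrix, and let $E_{s,i}$ denote expectation for the chain started from $i$ at time $s$. The next estimates are of a standard kind. We prove them because our smoothness assumptions are weak.

**Proposition 2.2.** *Assume (A1) and (A2), and let $0<\varepsilon\le1$.*

(i) *The functions $\nu$, $D$ and $\Sigma$ are bounded and Lipschitz.*

(ii) $\|P_\varepsilon(s,t)-\mathbb 1\nu(t)\|\le K(\varepsilon+e^{-c(t-s)/\varepsilon})$ *for $s\le t$.*

(iii) *The martingale*
$$M_\varepsilon(t)=g(t,\alpha_\varepsilon(t))-g(0,\alpha_\varepsilon(0))-\int_0^t(\partial_sg+G_\varepsilon g)(s,\alpha_\varepsilon(s))\,ds$$
*has jumps bounded by $K$. It satisfies $|M_\varepsilon(t)-\xi_\varepsilon(t)/\sqrt\varepsilon|\le K$ and*
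$$\Big|E_{s,i}\big[(M_\varepsilon(t)-M_\varepsilon(s))(M_\varepsilon(t)-M_\varepsilon(s))'\big]-\frac1\varepsilon\int_s^t\Sigma(r)\,dr\Big|\le K.\tag{2.1}$$

*Proof.* By (A2), $D$ is bounded and $AD=DA=\mathbb 1\nu-I$. Hence
$$\nu(t)-\nu(s)=\nu(t)(A(t)-A(s))D(s),\qquad D+\mathbb 1\nu=(\mathbb 1\nu-A)^{-1}.$$
The first identity shows that $\nu$ is Lipschitz. The second, with the resolvent identity, shows that $D$ is Lipschitz. This gives (i).

Choose $u_0>0$ so that the bound in (A2) is at most $1/2$ at $u_0$. Duhamel's formula gives
$$\|P_\varepsilon(r,r+\varepsilon u_0)-e^{u_0A(r)}\|\le\int_r^{r+\varepsilon u_0}\|G_\varepsilon(v)-A(r)/\varepsilon\|\,dv\le K\varepsilon.$$
For a probability vector $p$, we have $pe^{u_0A}-\nu=(p-\nu)(e^{u_0A}-\mathbb 1\nu)$. Therefore $\delta(r)=\|P_\varepsilon(s,r)-\mathbb 1\nu(r)\|$ satisfies $\delta(r+\varepsilon u_0)\le\delta(r)/2+K\varepsilon$. Iterating and using $\delta\le2$ proves (ii).

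By Dynkin's formula, $M_\varepsilon$ is a martingale. The two pathwise bounds follow from (i) and $Ag=-(f-\nu f)$. The predictable covariation of $M_\varepsilon$ has density $\varepsilon^{-1}\Gamma(r,\alpha_\varepsilon(r))+O(1)$. Taking expectations and integrating (ii) gives (2.1). □

We use one deep result on independent summands. Write $\log^*x=\max(1,\log x)$. A law on $\mathbb R^d$ with identity covariance belongs to $\mathcal A_d(\tau)$ if its logarithmic Laplace transform $\varphi$ is defined and holomorphic on $\{z\in\mathbb C^d:|z|<1/\tau\}$ and satisfies there
$$|\partial_u\partial_v^2\varphi(z)|\le\tau|u||v|^2,\qquad u,v\in\mathbb R^d.$$

**Proposition 2.3** (Götze and Zaitsev [9, Theorem 1.1]). *There are absolute constants $\bar c_1,\bar c_2,\bar c_3>0$ with the following property. Let $\eta_1,\dots,\eta_N$ be independent centered vectors with identity covariance and laws in $\mathcal A_d(\tau)$, where $0<\tau d^{3/2}\le\bar c_1$. Suppose that each law has the convolution factor $\mathcal N(0,\varsigma^2I)$, with $\varsigma^2\ge2^{10}\tau^2d^3\log^*(1/\tau)$. Then these vectors can be coupled with independent standard Gaussian vectors $\tilde\eta_j$ so that*
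$$E\exp\Big(\frac{\bar c_2}{d^{3/2}\tau}\max_{k\le N}\Big|\sum_{j\le k}(\eta_j-\tilde\eta_j)\Big|_\infty\Big)\le\exp(\bar c_3\log^*d\,\log^*N).$$

## 3. The exact rate for functional occupation measures

**Theorem 3.1.** *Assume (A1)–(A3). For each $\varepsilon\in(0,1/2]$, the chain $\alpha_\varepsilon$ and the Brownian motion $W$ can be coupled so that*
$$E\exp(c\Delta_\varepsilon/\sqrt\varepsilon)\le\varepsilon^{-K}.\tag{3.1}$$
*Consequently, with a larger $K$,*
$$P\big(\Delta_\varepsilon\ge K\sqrt\varepsilon\,(\log(1/\varepsilon)+x)\big)\le e^{-x}\qquad\text{for all }x\ge0.\tag{3.2}$$
*The constants depend only on $d$, $\|f\|_\infty$, the constants in (A1)–(A3), and an upper bound for $T$.*

**Theorem 3.2.** (i) *Under (A1)–(A3), one Brownian motion $W$ and all the chains $\alpha_\varepsilon$, $0<\varepsilon\le1/2$, can be constructed on one probability space so that*
$$\limsup_{\varepsilon\to0}\frac{\Delta_\varepsilon}{\sqrt\varepsilon\log(1/\varepsilon)}\le K\qquad\text{a.s.}$$

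(ii) *Assume (A1), (A2) and $\Sigma\not\equiv0$. Every joint construction satisfies*
$$\liminf_{\varepsilon\to0}\frac{\Delta_\varepsilon}{\sqrt\varepsilon\log(1/\varepsilon)}\ge c_*:=\frac{\max_t|\Sigma(t)|}{8\|f\|_\infty}\qquad\text{a.s.}$$
*Even if $W$ is allowed to depend on $\varepsilon$, we have $P(\Delta_\varepsilon\ge c\sqrt\varepsilon\log(1/\varepsilon))\to1$ for every $c<c_*$.*

**Remark 3.3.** For real $f$, only (A1) and (A2) are needed. Thus Theorems 3.1 and 3.3 of [19] hold for every $\delta<1/2$, and they fail for $\delta=1/2$ unless $\xi\equiv0$.

Under (A1)–(A3) and $\xi\not\equiv0$, the Prokhorov distance between the laws of $\xi_\varepsilon$ and $\xi$ in the uniform norm has exact order $\sqrt\varepsilon\log(1/\varepsilon)$. So does each Wasserstein distance of finite order. Both statements follow from the coupling descriptions of these distances.

**Proof of Theorem 3.1.** We proceed in five steps.

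### Step 1. Reduction to discrete time

Consider $\zeta_0,\dots,\zeta_n\in\mathcal M$ and $X_1,\dots,X_n\in\mathbb R^d$. Suppose that the conditional law of $(\zeta_k,X_k)$ given the past is specified by a kernel depending only on $k$ and $\zeta_{k-1}$. Write $S_k=X_1+\dots+X_k$. In this setting, $P_{k,x}$ and $E_{k,x}$ refer to the process started from $\zeta_k=x$.

**Proposition 3.4.** *Let $n\ge2$ and $L\ge1$, and let $C_k$ be symmetric matrices with $L^{-1}I\le C_k\le LI$. Suppose that, for all indices $k$ and states $x,y$,*

(D1) $\|P_{k-1,x}(\zeta_k\in\cdot)-P_{k-1,y}(\zeta_k\in\cdot)\|_1\le1/4$;

(D2) $E_{k-1,x}X_k=0$ *and* $E_{k-1,x}e^{|X_k|/L}\le2$;

(D3) $\big|E_{k,x}[(S_n-S_k)(S_n-S_k)']-\sum_{l>k}C_l\big|\le L$.

*Then the process can be coupled with independent vectors $Z_k\sim\mathcal N(0,C_k)$ so that*
$$E\exp\Big(c\max_{k\le n}\Big|S_k-\sum_{l\le k}Z_l\Big|\Big)\le n^K,$$
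*where $c$ and $K$ depend only on $L$ and $d$.*

We first deduce Theorem 3.1 from this proposition. If $\varepsilon$ is bounded away from zero, then $\xi_\varepsilon$ is bounded and any coupling works. So let $\varepsilon$ be small.

To allow the variance to vanish, we divide time according to accumulated variance, a device also used in [11]. Put $V(t)=\varepsilon^{-1}\int_0^t\Sigma(s)\,ds$. For a large constant $L_0$, let
$$n=\lfloor\operatorname{tr}V(T)/L_0\rfloor,\qquad t_k=\inf\{t:\operatorname{tr}V(t)=kL_0\}\quad(0\le k\le n),\qquad t_{n+1}=T.$$
Then $n\le K/\varepsilon$. Define
$$\zeta_k=\alpha_\varepsilon(t_k),\qquad X_k=M_\varepsilon(t_k)-M_\varepsilon(t_{k-1}),\qquad C_k=V(t_k)-V(t_{k-1}).$$

By (A3), $\kappa_1L_0I\le C_k\le L_0I$ for $k\le n$. Since $\Sigma$ is bounded, $t_k-t_{k-1}\ge cL_0\varepsilon$ for these $k$. Proposition 2.2(ii) therefore gives (D1) when $L_0$ is large and $\varepsilon$ is small. Fix such an $L_0$. Condition (D3) follows from (2.1).

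For $k\le n+1$, let
$$O_k=\sup_{t_{k-1}\le t\le t_k}|M_\varepsilon(t)-M_\varepsilon(t_{k-1})|.$$
By (2.1), $E_{s,i}|M_\varepsilon(t_k)-M_\varepsilon(s)|^2\le L_0+K$ for all $i$ and all $s\in[t_{k-1},t_k]$. By Doob's inequality, there is a constant $a$ such that, from any such $(s,i)$, the martingale moves farther than $a$ by time $t_k$ with probability at most $1/2$. Its jumps are bounded by $K$. Applying the strong Markov property at successive exit times gives
$$P\big(O_k>j(a+K)\mid\alpha_\varepsilon(t_{k-1})=i\big)\le2^{-j},\qquad j\ge1.$$
This proves (D2) for a suitable $L$. It also gives $E\exp(c\max_kO_k)\le2(n+1)$. The same argument bounds the oscillations of $\xi/\sqrt\varepsilon$ on these intervals.

If $n\le1$, these bounds already give (3.1). Otherwise, apply Proposition 3.4. The vectors $Z_k$ have the joint law of the increments $(\xi(t_k)-\xi(t_{k-1}))/\sqrt\varepsilon$, so gluing extends the coupling to $\alpha_\varepsilon$ and $W$. By Proposition 2.2(iii), $\Delta_\varepsilon/\sqrt\varepsilon$ is at most a constant, plus the discrete error, plus the two maximal oscillations. Hölder's inequality gives (3.1), and Markov's inequality gives (3.2).

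It remains to prove Proposition 3.4. In Steps 2, 4 and 5, constants depend only on $L$ and $d$.

### Step 2. Factorization of the Laplace transform

The following lemma is an elementary form of Nagaev's method [16]. See [12] for general sequential versions.

**Lemma 3.5.** *There are $r>0$ and functions $R_k(z)$, $q_k(x,z)$, holomorphic for $|z|<r$ and real for real $z$, such that*
$$|R_k(z)|\le K|z|^3,\qquad |q_k(x,z)|\le K|z|,$$
*and*
$$E_{k-1,x}\,e^{z\cdot X_k+q_k(\zeta_k,z)}=\exp\big(\tfrac12z\cdot C_kz+R_k(z)+q_{k-1}(x,z)\big).\tag{3.3}$$

*Proof.* Put $Q_{k,z}h(x)=E_{k-1,x}[e^{z\cdot X_k}h(\zeta_k)]$. By (D2), we can choose $r<1/(2L)$ so that $E_{k-1,x}|e^{z\cdot X_k}-1|\le1/100$ for $|z|<2r$. Fix a state $x_0$. Working backward from $h_n=1$, define
$$\lambda_k=Q_{k,z}h_k(x_0),\qquad h_{k-1}=Q_{k,z}h_k/\lambda_k.$$

We claim that $\sup_x|h_k(x)-1|\le1/4$. If this holds for $k$, then $|Q_{k,z}h_k-Q_{k,0}h_k|\le1/80$, and so $|\lambda_k-1|<1/2$. Applying (D1) to $h_k-1$ gives
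$$|Q_{k,z}h_k(x)-\lambda_k|\le\frac2{80}+\frac1{16}<\frac18.$$
This proves the claim for $k-1$.

The principal logarithms of $h_k(x)$ and $\lambda_k$ are thus holomorphic and bounded for $|z|<2r$. They vanish at $z=0$. Since $h_k(x_0)=1$,
$$\sum_{l>k}\log\lambda_l(z)=\log E_{k,x_0}e^{z\cdot(S_n-S_k)}.$$
By (D2) and (D3), the second-order Taylor polynomial of this function is $\frac12z\cdot(\sum_{l>k}C_l+J_k)z$, where $|J_k|\le L$. Consequently,
$$\log\lambda_k(z)=\tfrac12z\cdot(C_k+J_{k-1}-J_k)z+R_k(z),$$
where $R_k$ vanishes to third order at zero. Set $q_k(x,z)=\log h_k(x)+\frac12z\cdot J_kz$. Then (3.3) holds, and Cauchy's estimates give the bounds for $|z|<r$. □

### Step 3. Turning the factors into probability laws

The factors in (3.3) need not be Laplace transforms of probability laws. We show that they become so, up to an exponentially small error, after multiplication by a large Gaussian factor. The proof is a saddle-point argument. Fourier cutoffs were used in strong approximation, in a different way, by Gouëzel [10].

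Fix a smooth even function $\chi:\mathbb R^d\to[0,1]$ that equals $1$ for $|t|\le1/2$ and $0$ for $|t|\ge1$. Given $r,K_0>0$, let $\mathcal H_m$ be the class of functions
$$H(z)=\tfrac m2\,z\cdot z+R(z),\qquad |R(z)|\le K_0(|z|+m|z|^3),$$
with $R$ holomorphic for $|z|<r$ and real for real $z$. For $0<\rho<r$, put
$$p_{H,\rho}(y)=(2\pi)^{-d}\int\chi(t/\rho)\,e^{H(\mathrm it)-\mathrm it\cdot y}\,dt.$$
This is a real Schwartz function with Fourier transform $\chi(t/\rho)e^{H(\mathrm it)}$.

**Lemma 3.6.** *There is $\rho_0=\rho_0(r,K_0,d)>0$ with the following property. For each $\rho\in(0,\rho_0]$, there are $c,r_1,m_1>0$, depending only on $\rho,r,K_0,d$, such that for $m\ge m_1$ and $H\in\mathcal H_m$ there is a probability density $\mu_{H,\rho}$, supported in $\{|y|\le m\}$, with*
$$\|\mu_{H,\rho}-p_{H,\rho}\|_1\le e^{-cm},\tag{3.4}$$
$$\Big|e^{-H(z)}\int e^{z\cdot y}\mu_{H,\rho}(y)\,dy-1\Big|\le e^{-cm},\qquad |z|\le r_1.\tag{3.5}$$

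*Proof.* Let $\rho_0<\min(1,r/4)$. Cauchy's estimates give $|\nabla^2R(z)|\le K(\rho_0^{-1}+m\rho_0)$ for $|z|\le2\rho_0$, with $K$ independent of $\rho_0$. Choose $\rho_0$ small, and then $m$ large. On this ball we then have
$$|\nabla^2H-mI|\le m/2,$$
and the derivatives of $H$ of any fixed order are $O(m)$. Also, $H(0)=0$ and $|\nabla H(0)|\le K_0$. Taylor's formula yields
$$|H(z)|\le K+m|z|^2,\qquad \operatorname{Re}H(\theta+\mathrm it)\le H(\theta)-m|t|^2/4\tag{3.6}$$
for $|z|\le2\rho_0$ and for real $\theta,t$ of norm at most $\rho_0$.

Put $\beta=\rho/8$ and $p=p_{H,\rho}$. For real $\theta$ with $|\theta|\le\beta$, define the real Schwartz function
$$F_\theta(y)=(2\pi)^{-d}\int\chi(t/\rho)\,e^{H(\theta+\mathrm it)-\mathrm it\cdot y}\,dt.$$
Then $F_0=p$, and
$$\int e^{\mathrm it\cdot y}F_\theta(y)\,dy=e^{H(\theta+\mathrm it)},\qquad |t|\le\rho/2.\tag{3.7}$$

Differentiate $e^{-\theta\cdot y}F_\theta(y)$ in $\theta$. On a holomorphic function of $\theta+\mathrm it$ we have $\nabla_\theta=-\mathrm i\nabla_t$, so integration by parts moves the derivative onto the cutoff. The derivative of the cutoff is supported in $|t|\ge4\beta$. There, (3.6) gives $\operatorname{Re}H(\theta+\mathrm it)\le K-3\beta^2m$. Hence
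$$|\nabla_\theta(e^{-\theta\cdot y}F_\theta(y))|\le Ke^{-3\beta^2m-\theta\cdot y}.$$
Integrating along a segment, we obtain, for $|\theta|,|\tilde\theta|\le\beta$,
$$\big|F_\theta(y)-e^{(\theta-\tilde\theta)\cdot y}F_{\tilde\theta}(y)\big|\le Ke^{-3\beta^2m}\max\big(1,e^{(\theta-\tilde\theta)\cdot y}\big).\tag{3.8}$$

Let $\mathcal B=\{y:|y|\le\beta m/8\}$. We estimate separately inside and outside $\mathcal B$.

*Inside $\mathcal B$.* Fix $y\in\mathcal B$. The function $\theta\mapsto H(\theta)-\theta\cdot y$ vanishes at zero. On $|\theta|=\beta$, it is at least $m\beta^2/8-K_0\beta>0$. It therefore has an interior minimum $\theta_y$, at which $\nabla H(\theta_y)=y$.

In the integral for $e^{-H(\theta_y)}F_{\theta_y}(y)$, substitute $t=s/\sqrt m$. The exponent becomes
$$-\frac1{2m}s\cdot\nabla^2H(\theta_y)s+O(|s|^3/\sqrt m).$$
Both this exponent and its quadratic term have real part at most $-|s|^2/4$. Thus, uniformly in $y\in\mathcal B$,
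$$m^{d/2}e^{-H(\theta_y)}F_{\theta_y}(y)=(2\pi)^{-d/2}\det\big(\nabla^2H(\theta_y)/m\big)^{-1/2}+O(m^{-1/2}),$$
which is positive for large $m$. Applying (3.8) to the pair $(0,\theta_y)$ gives $p(y)\ge-Ke^{-2\beta^2m}$. Applying it next to $(\theta,0)$ gives
$$|F_\theta(y)-e^{\theta\cdot y}p^+(y)|\le Ke^{-\beta^2m},\qquad y\in\mathcal B,\quad|\theta|\le\beta.\tag{3.9}$$

*Outside $\mathcal B$.* Let $y\notin\mathcal B$ and $|\theta|\le\beta/96$. Take $\tilde\theta=\theta+\beta y/(32|y|)$, so that $|\tilde\theta|\le\beta/24$. Then
$$|F_{\tilde\theta}(y)|\le Ke^{\beta^2m/576},\qquad e^{(\theta-\tilde\theta)\cdot y}\le e^{-\beta^2m/256}.$$
By (3.8), $|F_\theta(y)|\le Ke^{-\beta^2m/500}$. On the other hand, $2d+2$ integrations by parts give
$$|F_\theta(y)|\le Km^{2d+2}e^{m|\theta|^2}|y|^{-2d-2}.$$
The geometric mean of these two bounds has integral at most $e^{-cm}$ over the complement of $\mathcal B$.

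Together with (3.9), this gives a constant $c_0>0$ such that
$$\int\big|F_\theta(y)-e^{\theta\cdot y}p^+(y)I_{\mathcal B}(y)\big|\,dy\le e^{-c_0m},\qquad|\theta|\le\beta/96.\tag{3.10}$$
Since $\int F_0=1$, the function $p^+I_{\mathcal B}$ has mass $1+O(e^{-c_0m})$. Let $\mu_{H,\rho}$ be its normalization. Then (3.4) holds. Finally, choose $r_1\le\beta/96$ with $r_1^2\le c_0/2$. Formulas (3.6), (3.7) and (3.10) give (3.5). □

### Step 4. Coupling with an independent sum

Let $b\ge1$ and $\ell\ge\ell_0$ be integers, where $\ell_0$ is a large constant. We choose $b$ and $\ell$ in Lemma 3.8. Until then, no constant depends on them. Put
$$m=b\ell,\qquad w=\frac m{4L},\qquad N=\lfloor n/m\rfloor.$$
For $1\le j\le N$, define
$$\Xi_j=S_{jm}-S_{(j-1)m},\qquad V_j=\sum_{(j-1)m<k\le jm}C_k.$$
Then $4wI\le V_j\le LmI$. Define also
$$H_j(z)=\tfrac w2z\cdot z+\sum_{(j-1)m<k\le jm}R_k(z),\qquad H_{j,x}(z)=\tfrac\ell2z\cdot z+q_{jm}(x,z),$$
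the second for $0\le j\le N$. By Lemma 3.5, $H_j\in\mathcal H_w$ and $H_{j,x}\in\mathcal H_\ell$, with a common $K_0$. Lemma 3.6 provides the laws
$$\mu_j=\mu_{H_j,\rho_0},\qquad\gamma_{j,x}=\mu_{H_{j,x},\rho_0/2}.$$

By (3.5), the logarithmic Laplace transform $\varphi_j$ of $\mu_j$ is holomorphic on a fixed ball and equals $H_j+O(e^{-cm})$ there. Let $a_j$ and $\Upsilon_j$ be the mean and covariance of $\mu_j$. Cauchy's estimates give a constant $r_2>0$ such that
$$|a_j|+|\Upsilon_j-wI|\le Ke^{-cm},\qquad\sup_{|z|\le r_2}|\nabla^3\varphi_j(z)|\le Km.\tag{3.11}$$
The law
$$\pi_j=\mu_j*\mathcal N(-a_j,V_j-\Upsilon_j)$$
is centered and has covariance $V_j$. It has the convolution factor $\mathcal N(0,wI)$.

Write $\mathbf x_j=(\zeta_k,X_k)_{(j-1)m<k\le jm}$ for the $j$th block. Let $\mathbb Q_{j,x}$ be the following law of a pair $(\mathbf x_j,Y)$: draw the block starting from $\zeta_{(j-1)m}=x$, and then draw $Y$ from $\gamma_{j,\zeta_{jm}}$.

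**Lemma 3.7.** *There is $c_1>0$ such that, for all $j$ and $x$,*
$$\big\|\mathbb Q_{j,x}(\Xi_j+Y\in\cdot)-\gamma_{j-1,x}*\pi_j\big\|_1\le e^{-c_1\ell}.$$

*Proof.* Write $p_{j,x}=p_{H_{j,x},\rho_0/2}$ and $p_j=p_{H_j,\rho_0}$. We have the exact identity
$$E_{(j-1)m,x}\big[p_{j,\zeta_{jm}}(\,\cdot-\Xi_j)\big]=p_{j-1,x}*p_j*\mathcal N(0,V_j-wI).$$
Indeed, $\chi(t/\rho_0)=1$ on the support of $\chi(2t/\rho_0)$. Iterating (3.3) therefore shows that both sides have Fourier transform
$$\chi(2t/\rho_0)\exp\Big(-\tfrac12t\cdot(\ell I+V_j)t+\sum_{(j-1)m<k\le jm}R_k(\mathrm it)+q_{(j-1)m}(x,\mathrm it)\Big).$$
By (3.4), replacing each signed density by the corresponding probability density costs at most $Ke^{-c\ell}$ in total variation. By (3.11), replacing the Gaussian factor by $\mathcal N(-a_j,V_j-\Upsilon_j)$ costs at most $Ke^{-cm}$. Since $m\ge\ell\ge\ell_0$, the lemma follows. □

We now iterate this approximate identity. The way in which the conditional law of the auxiliary vector is preserved is borrowed from the intertwining constructions of Rogers and Pitman [17] and Diaconis and Fill [7].

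**Lemma 3.8.** *One can choose $b$ and $\ell$ with $m\le K\log n$, and couple the process with independent vectors $U_j\sim\pi_j$, so that*
$$E\exp\Big(c\max_{j\le N}\Big|S_{jm}-\sum_{l\le j}U_l\Big|\Big)\le n^K.$$

*Proof.* For each $j$ and $x$, Lemma 3.7 and gluing give a coupling of $\Theta\sim\gamma_{j-1,x}*\pi_j$ with $(\mathbf x_j,Y)\sim\mathbb Q_{j,x}$ such that
$$\mathcal E=\Xi_j+Y-\Theta\qquad\text{satisfies}\qquad P(\mathcal E\ne0)\le e^{-c_1\ell}.\tag{3.12}$$
Let $\mathsf K_{j,x}(s,\cdot)$ be the conditional law of $(\mathbf x_j,Y)$ given $\Theta=s$.

*Construction.* Draw $\zeta_0$ from its law, and draw $Y_0$ from $\gamma_{0,\zeta_0}$. At stage $j$, draw $U_j\sim\pi_j$ independently of everything already constructed. Then draw
$$(\mathbf x_j,Y_j)\sim\mathsf K_{j,x}(Y_{j-1}+U_j,\cdot),\qquad x=\zeta_{(j-1)m}.$$

Let $\mathcal F_j=\sigma(\zeta_0,\mathbf x_1,\dots,\mathbf x_j)$. Suppose that $Y_{j-1}$ has conditional law $\gamma_{j-1,x}$ given $\mathcal F_{j-1}$. Then $Y_{j-1}+U_j$ has conditional law $\gamma_{j-1,x}*\pi_j$, so $(\mathbf x_j,Y_j)$ has conditional law $\mathbb Q_{j,x}$. In particular, $Y_j$ has conditional law $\gamma_{j,\zeta_{jm}}$ given $\mathcal F_j$.

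By induction, the blocks have exactly the law of the original process, and $|Y_j|\le\ell$. The $U_j$ are independent by construction. With $\mathcal E_j=\Xi_j+Y_j-Y_{j-1}-U_j$, we have
$$S_{jm}-\sum_{l\le j}U_l=Y_0-Y_j+\sum_{l\le j}\mathcal E_l.\tag{3.13}$$

*Estimate of the errors.* The bound (3.12) is an average over $Y_{j-1}$. We need a bound for each value $y$ of this vector. Fix $j$, $x$ and $|y|\le\ell$. Let $\pi^y$ be the density of $y+U_j$, and let $\bar\pi$ be the density of $\Theta$. Both are strictly positive.

Let $\phi_w$ be the density of $\mathcal N(0,wI)$. It satisfies
$$\int\frac{\phi_w(s-y)^2}{\phi_w(s-\tilde y)}\,ds=e^{|y-\tilde y|^2/w}.$$
Now $\phi_w$ is a convolution factor of $\pi_j$, and $(u,v)\mapsto u^2/v$ is jointly convex. Jensen's inequality therefore gives
$$\int\frac{(\pi^y)^2}{\bar\pi}\le\int e^{|y-\tilde y|^2/w}\,\gamma_{j-1,x}(d\tilde y)\le e^{4\ell^2/w}=e^{16L\ell/b}.\tag{3.14}$$

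For $0<\delta\le1/(8L)$, put $\psi(s)=E[e^{\delta|\mathcal E|}-1\mid\Theta=s]$ in the coupling (3.12). By (D2), $Ee^{8\delta|\Xi_j|}\le2^{8\delta Lm}$. The vector $\Theta$ is the sum of a vector bounded by $Km$ and a centered Gaussian vector with covariance at most $LmI$. Hence $Ee^{8\delta|\Theta|}\le Ke^{K\delta m}$, and so $Ee^{4\delta|\mathcal E|}\le Ke^{K\delta m}$. The Jensen and Cauchy–Schwarz inequalities give
$$\int\psi^2\bar\pi\le E\big[e^{2\delta|\mathcal E|};\mathcal E\ne0\big]\le Ke^{-c_1\ell/2+K\delta m}.\tag{3.15}$$
Combining (3.14) and (3.15) by Cauchy–Schwarz, we obtain
$$\int\psi\,\pi^y\le K\exp\Big(\ell\Big[-\frac{c_1}4+K\delta b+\frac{8L}b\Big]\Big).$$

First fix $b$ with $8L/b\le c_1/16$. Next fix $\delta$ with $K\delta b\le c_1/16$. Finally, take $\ell=\ell_0+\lceil8c_1^{-1}\log n\rceil$. Then $m\le K\log n$ and $\int\psi\,\pi^y\le K/n$.

At $x=\zeta_{(j-1)m}$ and $y=Y_{j-1}$, this integral is the conditional expectation of $e^{\delta|\mathcal E_j|}-1$ given all variables constructed before stage $j$. Successive conditioning yields
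$$E\exp\Big(\delta\sum_{j\le N}|\mathcal E_j|\Big)\le(1+K/n)^n\le e^K.$$
The lemma follows from (3.13) and $|Y_0-Y_j|\le2\ell$. □

### Step 5. Gaussian approximation of the independent sum

Write $\pi_j=\pi_j^0*\mathcal N(0,V_j-3wI)$, where
$$\pi_j^0=\mu_j*\mathcal N(-a_j,2wI-\Upsilon_j)*\mathcal N(0,wI).$$
Divide a vector with law $\pi_j^0$ by $\sqrt{3w}$. The result is centered, has identity covariance, and has the convolution factor $\mathcal N(0,I/3)$. Gaussian factors do not affect third derivatives of the logarithmic Laplace transform. By (3.11), its law is therefore in $\mathcal A_d(\tau)$ with $\tau=K/\sqrt m$.

If $\ell_0$ is large, Proposition 2.3 applies. Multiply the coupled vectors by $\sqrt{3w}$, noting that $\tau\sqrt{3w}\le K$. Then add the same independent $\mathcal N(0,V_j-3wI)$ vectors to both sequences. This couples $(U_j)$ with independent vectors $\widetilde Z_j\sim\mathcal N(0,V_j)$ so that
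$$E\exp\Big(c\max_{j\le N}\Big|\sum_{l\le j}(U_l-\widetilde Z_l)\Big|\Big)\le n^K.\tag{3.16}$$

Glue this coupling to that of Lemma 3.8. By another gluing, realize the $\widetilde Z_j$ as block sums of independent vectors $Z_k\sim\mathcal N(0,C_k)$, $k\le n$.

For every block, including the last incomplete one, (D2) and Cauchy–Schwarz give
$$E\exp\Big(c\sum_{k\text{ in the block}}(|X_k|+|Z_k|)\Big)\le K^m.$$
The maximum of these sums over all blocks thus has an exponential moment at most $nK^m$, which is bounded by a fixed power of $n$. This also covers the case $N=0$. Hölder's inequality, Lemma 3.8 and (3.16) now prove Proposition 3.4, and with it Theorem 3.1. □

**Proof of Theorem 3.2.** (i) Put $\varepsilon_k=k^{-1/2}$ for $k\ge4$. Given $W$, draw each $\alpha_{\varepsilon_k}$ from its conditional law in the coupling of Theorem 3.1. By (3.2) with $x=2\log k$ and the Borel–Cantelli lemma, the assertion holds along this sequence.

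Now let $\varepsilon_{k+1}<\varepsilon<\varepsilon_k$. Each jump rate of $G_\varepsilon$ is at least the corresponding rate of $G_{\varepsilon_k}$. The total jump rates differ by at most $Kk^{-1/2}$. The density of a path is the product of its initial probability, its jump rates, and the exponential of minus its integrated total jump rate. Hence the path laws satisfy
$$\mathcal L(\alpha_\varepsilon)\ge s_k\,\mathcal L(\alpha_{\varepsilon_k}),\qquad s_k=e^{-KT/\sqrt k}.$$

Take one further independent uniform variable $\vartheta$. On $\{\vartheta\le s_k\}$, set $\alpha_\varepsilon=\alpha_{\varepsilon_k}$. Otherwise, use a second independent uniform variable to draw $\alpha_\varepsilon$ from the normalized remainder $\mathcal L(\alpha_\varepsilon)-s_k\mathcal L(\alpha_{\varepsilon_k})$. Each chain then has the correct law.

Since $s_k\to1$, almost surely $\vartheta\le s_k$ for all large $k$. For these $k$, and for all $\varepsilon$ in the corresponding interval,
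$$\xi_\varepsilon=\sqrt{\varepsilon_k/\varepsilon}\;\xi_{\varepsilon_k}=(1+O(\varepsilon^2))\,\xi_{\varepsilon_k}.$$
This proves (i).

(ii) We compare short increments, following the classical idea of Bártfai [1]. Let $\omega(h)=\sup_{|t-s|\le h}|\xi(t)-\xi(s)|$. The paths of $\xi_\varepsilon$ have Lipschitz constant at most $2\|f\|_\infty/\sqrt\varepsilon$. Every coupling therefore satisfies
$$\Delta_\varepsilon\ge\tfrac12\omega(h)-\|f\|_\infty h/\sqrt\varepsilon.\tag{3.17}$$

Let $0<\sigma_0^2<\max_t|\Sigma(t)|$. By continuity, there are a unit vector $u$ and an interval on which $u\cdot\Sigma(t)u\ge\sigma_0^2$. The process $u\cdot\xi$ is a deterministic time change of Brownian motion. Lévy's modulus of continuity [5, Theorem 1.1.1] gives
$$\liminf_{h\to0}\frac{\omega(h)}{\sqrt{2h\log(1/h)}}\ge\sigma_0\qquad\text{a.s.}$$
Take $h=a\varepsilon\log(1/\varepsilon)$ with $a=\sigma_0^2/(8\|f\|_\infty^2)$. After division by $\sqrt\varepsilon\log(1/\varepsilon)$, the right side of (3.17) has lower limit at least
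$$\sigma_0\sqrt{a/2}-a\|f\|_\infty=\frac{\sigma_0^2}{8\|f\|_\infty}.$$
Let $\sigma_0^2$ increase to $\max_t|\Sigma(t)|$. This proves the almost sure bound. The last assertion follows because the law of the right side of (3.17) does not depend on the coupling. □

## 4. Several ergodic classes

Suppose now that $\mathcal M$ is partitioned into $\mathcal M_1,\dots,\mathcal M_l$ and that
$$A(t)=\operatorname{diag}(A_1(t),\dots,A_l(t)).$$
Let $\nu_k$ and $\Sigma_k$ be the quantities of Section 2 for $A_k$ and the restriction of $f$ to $\mathcal M_k$. Let $\bar\alpha_\varepsilon(t)$ be the index of the class containing $\alpha_\varepsilon(t)$.

Let $\bar\alpha$ be a Markov chain with the same initial law as $\bar\alpha_\varepsilon$ and with generator $\bar B$, where
$$\bar b^{kk'}(t)=\sum_{i\in\mathcal M_k}\sum_{j\in\mathcal M_{k'}}\nu_k^i(t)b^{ij}(t).$$
With $W$ independent of $\bar\alpha$, define
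$$\xi_\varepsilon(t)=\frac1{\sqrt\varepsilon}\int_0^t\big(f(\alpha_\varepsilon(s))-\nu_{\bar\alpha_\varepsilon(s)}(s)f\big)\,ds,\qquad\xi(t)=\int_0^t\Sigma_{\bar\alpha(s)}(s)^{1/2}\,dW(s).$$

**Theorem 4.1.** *Assume (A1), and assume (A2) and (A3) for each class. For $0<\varepsilon\le1/2$, the chain $\alpha_\varepsilon$ can be coupled with $(\bar\alpha,W)$ so that*
$$P(\bar\alpha_\varepsilon\not\equiv\bar\alpha\text{ on }[0,T])\le K\varepsilon,\qquad E\Delta_\varepsilon\le K\sqrt\varepsilon\log(1/\varepsilon).$$
*Unless $\xi\equiv0$ almost surely, the order of the second bound is optimal.*

*Proof.* Fix $\lambda>\sup_t\|B(t)\|$. Let $T_1<\dots<T_N$ be the points in $(0,T)$ of a Poisson process of rate $\lambda$, and put $T_0=0$ and $T_{N+1}=T$.

We realize $\alpha_\varepsilon$ by running the generator $A/\varepsilon$ between these points and applying the stochastic matrix $I+B(T_j)/\lambda$ at each point. Similarly, $\bar\alpha$ is constant between the points and moves by $I+\bar B(T_j)/\lambda$. Condition on the points, and set $\bar\alpha(0)=\bar\alpha_\varepsilon(0)$.

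With $c$ from Proposition 2.2(ii), put
$$h=c^{-1}\varepsilon\log(1/\varepsilon),\qquad T_j^*=\max(T_j,T_{j+1}-h).$$
Suppose that everything has been constructed up to $T_j$, and let $k=\bar\alpha_\varepsilon(T_j)$. On $[T_j,T_j^*]$, draw the chain and the increments of $W$ from the coupling of Theorem 3.1 for $A_k/\varepsilon$, started at $\alpha_\varepsilon(T_j)$. From $T_j^*$ to $T_{j+1}$, continue them independently.

For $j<N$, let $\mathcal G_j$ be generated by the Poisson points, by $\alpha_\varepsilon$ up to $T_j^*$, by $W$ up to $T_{j+1}$, and by $\bar\alpha$ up to $T_j$. By Proposition 2.2(ii), the conditional law of $\bar\alpha_\varepsilon(T_{j+1})$ given $\mathcal G_j$ differs in total variation from row $k$ of $I+\bar B(T_{j+1})/\lambda$ by at most
$$K\big(\varepsilon+e^{-c(T_{j+1}-T_j)/\varepsilon}\big).\tag{4.1}$$
Given $\mathcal G_j$, draw $\bar\alpha(T_{j+1})$ from row $\bar\alpha(T_j)$ of that matrix, maximally coupled with $\bar\alpha_\varepsilon(T_{j+1})$.

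Each new piece of $W$ is Brownian given everything before it. Each move of $\bar\alpha$ has its prescribed law given the preceding moves and the preceding pieces of $W$. Hence $W$ is a Brownian motion independent of $\bar\alpha$, and both chains have the correct laws.

The Poisson gaps are exponential, so the expected sum of (4.1) over $j<N$ is at most $K\varepsilon$. This proves the first bound.

On the event $\bar\alpha_\varepsilon\equiv\bar\alpha$, the error $\Delta_\varepsilon$ is at most the sum over $j$ of three terms:

- the coupling error on $[T_j,T_j^*]$;
- the oscillation of $\xi_\varepsilon$ on $[T_j^*,T_{j+1}]$;
- the oscillation of $\xi$ on $[T_j^*,T_{j+1}]$.

Given the points, their expectations are at most $K\sqrt\varepsilon\log(1/\varepsilon)$, $Kh/\sqrt\varepsilon$ and $K\sqrt h$, respectively. Since $EN=\lambda T$, this event contributes at most $K\sqrt\varepsilon\log(1/\varepsilon)$ to $E\Delta_\varepsilon$.

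For the complementary event, define $g$ separately on each class. The martingale $M_\varepsilon$ is still within $K$ of $\xi_\varepsilon/\sqrt\varepsilon$, and its predictable covariation is at most $K/\varepsilon$. Doob's inequality gives $E\Delta_\varepsilon^2\le K$. By Cauchy–Schwarz, this event contributes at most $K\sqrt\varepsilon$.

Finally, suppose that $\xi$ is not almost surely zero. For some $\sigma_0>0$, there is then positive probability that $u\cdot\Sigma_{\bar\alpha(t)}(t)u\ge\sigma_0^2$ on some interval, for some unit vector $u$. Apply the proof of Theorem 3.2(ii) conditionally on $\bar\alpha$. It gives $E\Delta_\varepsilon\ge c\sqrt\varepsilon\log(1/\varepsilon)$ for small $\varepsilon$, under every coupling. □

## 5. Applications to queueing processes

Consider the $M_t/M_t/1/m_0$ queue of [19, Section 4]. Its states are $0,\dots,m_0$. Arrivals in state $i<m_0$ occur at rate $\lambda(t)\lambda_i/\varepsilon$, and departures in state $i>0$ occur at rate $\mu(t)\mu_i/\varepsilon$.

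Assume that the constants $\lambda_i,\mu_i$ are positive, that $\lambda(\cdot)\ge0$ and $\mu(\cdot)>0$, and that both functions are Lipschitz. State $0$ can be reached from every state, so (A1) and (A2) hold.

When $\lambda(t)>0$, we have
$$\nu^i(t)\propto\Big(\frac{\lambda(t)}{\mu(t)}\Big)^i\prod_{k<i}\frac{\lambda_k}{\mu_{k+1}}.$$
Put $F_i(t)=\sum_{j\le i}\nu^j(t)(f(j)-\nu(t)f)$. Detailed balance and $Ag=-(f-\nu f)$ give
$$\nu^i(t)\lambda(t)\lambda_i\big(g(t,i+1)-g(t,i)\big)=-F_i(t).$$
Therefore
$$\Sigma(t)=2\sum_{i=0}^{m_0-1}\frac{F_i(t)F_i(t)'}{\nu^i(t)\lambda(t)\lambda_i}.\tag{5.1}$$
When $\lambda(t)=0$, the law $\nu(t)$ is concentrated at $0$ and $\Sigma(t)=0$.

For every real cost function $f$, Theorem 3.2 gives, almost surely and uniformly in $t\le T$,
$$\int_0^tf(\alpha_\varepsilon(s))\,ds=\int_0^t\nu(s)f\,ds+\sqrt\varepsilon\int_0^t\Sigma(s)^{1/2}\,dW(s)+O\big(\varepsilon\log(1/\varepsilon)\big).\tag{5.2}$$
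The remainder in [19] is $o(\varepsilon^\gamma)$ for $\gamma<3/4$. The remainder in (5.2) is optimal whenever $\Sigma\not\equiv0$. Periods with no arrivals are allowed.

If $\lambda(t)>0$ on all of $[0,T]$, then (5.2) also holds jointly for all occupation times. To see this, take $f(i)=(I_{\{i=1\}},\dots,I_{\{i=m_0\}})'$. By (5.1), $u\cdot\Sigma(t)u=0$ forces $u\cdot f$ to be constant, and hence $u=0$. Continuity then gives (A3). The occupation time of state $0$ is determined by the others.

## 6. Concluding remarks

For real functionals, Theorems 3.1 and 3.2 determine the order of the strong approximation error under (A1) and (A2), whenever the limit is nonzero. Proposition 3.4 makes no assumption of slow variation in time, so it can also be used for inhomogeneous chains that do not come from (1.1).

Three restrictions remain. First, for $d\ge2$ we have not removed (A3), which requires the eigenvalues of $\Sigma(t)$ to be comparable. Second, our proof uses uniform ergodicity. It therefore does not contain the homogeneous results of [2, 15] for chains that are only geometrically ergodic, and it does not cover queues with infinite waiting room. Third, Theorem 4.1 excludes transient states from which the fast dynamics can enter more than one class.

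## References

[1] Bártfai, P. (1966). Die Bestimmung der zu einem wiederkehrenden Prozess gehörenden Verteilungsfunktion aus den mit Fehlern behafteten Daten einer einzigen Realisation. *Studia Sci. Math. Hungar.* **1**.

[2] Bashtova, E. and Shashkin, A. (2022). Strong Gaussian approximation for cumulative processes. *Stochastic Process. Appl.* **150**.

[3] Berkes, I., Liu, W. and Wu, W. B. (2014). Komlós–Major–Tusnády approximation under dependence. *Ann. Probab.* **42** 794–817.

[4] Bonnerjee, S., Karmakar, S. and Wu, W. B. (2024). Gaussian approximation for nonstationary time series with optimal rate and explicit construction. *Ann. Statist.* **52**.

[5] Csörgő, M. and Révész, P. (1981). *Strong Approximations in Probability and Statistics.* Academic Press.

[6] Cuny, C., Dedecker, J. and Merlevède, F. (2023). Strong approximations for a class of dependent random variables with semi exponential tails. arXiv:2305.13001.

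[7] Diaconis, P. and Fill, J. A. (1990). Strong stationary times via a new form of duality. *Ann. Probab.* **18** 1483–1522.

[8] Ge, M. and Liu, Y. (2026). Time-uniform dependent central limit theory. arXiv:2610.29288.

[9] Götze, F. and Zaitsev, A. Yu. (2001). Multidimensional Hungarian construction for vectors with almost Gaussian smooth distributions. In *Asymptotic Methods in Probability and Statistics with Applications.* Birkhäuser. Theorem numbering as in arXiv:1402.1420.

[10] Gouëzel, S. (2010). Almost sure invariance principle for dynamical systems by spectral methods. *Ann. Probab.* **38** 1639–1671.

[11] Hafouta, Y. (2020). An almost sure invariance principle for some classes of non-stationary mixing sequences. arXiv:2005.02915.

[12] Hafouta, Y. and Kifer, Y. (2018). *Nonconventional Limit Theorems and Random Dynamics.* World Scientific.

[13] Karmakar, S. and Wu, W. B. (2020). Optimal Gaussian approximation for multiple time series. *Statist. Sinica* **30**.

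[14] Komlós, J., Major, P. and Tusnády, G. (1975, 1976). An approximation of partial sums of independent RV's, and the sample DF. I, II. *Z. Wahrsch. Verw. Gebiete* **32** 111–131; **34** 33–58.

[15] Merlevède, F. and Rio, E. (2015). Strong approximation for additive functionals of geometrically ergodic Markov chains. *Electron. J. Probab.* **20**.

[16] Nagaev, S. V. (1957). Some limit theorems for stationary Markov chains. *Theory Probab. Appl.* **2** 378–406.

[17] Rogers, L. C. G. and Pitman, J. W. (1981). Markov functions. *Ann. Probab.* **9** 573–582.

[18] Sakhanenko, A. I. (1984). Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. *Trudy Inst. Mat. (Novosibirsk)* **3**.

[19] Yin, G. and Zhang, H. (2007). Singularly perturbed Markov chains: Limit results and applications. *Ann. Appl. Probab.* **17**. arXiv:math/0703017.

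[20] Yin, G., Zhang, Q. and Badowski, G. (2000). Asymptotic properties of a singularly perturbed Markov chain with inclusion of transient states. *Ann. Appl. Probab.* **10** 549–572.

[21] Zaitsev, A. Yu. (1998). Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments. *ESAIM Probab. Statist.* **2** 41–108.
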